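# Exact threshold law for three-body recombination in a two-dimensional Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limiting forms of the recombination rate $K(E)$ for two identical $\uparrow$ fermions and one $\downarrow$ atom with zero-range interactions in two dimensions. At low energy, $K\propto E/[\ln(\varepsilon_B/E)+b]^{2+2c}$, where $\varepsilon_B$ is the dimer binding energy and $c=m_\uparrow/(m_\uparrow+m_\downarrow)$. We obtain the prefactor and $b$ explicitly for every mass ratio, and prove that the relative error is of order $1/\ln^2(\varepsilon_B/E)$. The threshold law is also found in every other partial wave, with a $d$-wave coefficient that grows relative to the $p$-wave one as $(m_\uparrow/m_\downarrow)^6$. If the two identical atoms are bosons, the exponent becomes $2-2c$. At high energy, we show that $K\propto1/(E\ln^2E)$ and determine the coefficient.

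## Introduction

Three-body recombination sets the lifetime of a repulsive Fermi gas, and thus the time available for studying its many-body physics. In three dimensions, Petrov obtained the low-energy rate for arbitrary masses [1]. The situation in two dimensions (2D) is more subtle, since the two-body amplitude varies logarithmically with energy however slow the collision.

The 2D rate was computed numerically for identical bosons by Helfrich and Hammer [2], and for two-component mixtures by Ngampruetikorn, Parish and Levinsen [3]. The latter authors observed that $K(E)$ vanishes faster than $E$, and that $d$ waves dominate K-K-Li recombination over most of their energy range. D'Incao and Esry classified the threshold powers of $E$ [4]. D'Incao, Anis and Esry then showed that these are multiplied by powers of $\ln E$ [5]. To our knowledge, Ref. [5] is the best analytic result available for fermions. It is restricted to equal masses and rests on a WKB approximation, and both the amplitude and the scale inside the logarithm are fit parameters.

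In this paper, we derive the threshold law for all mass ratios, with no free parameters and with controlled errors. We first solve the Skorniakov–Ter-Martirosian (STM) equation [6] at zero energy by a Mellin transform. This technique is classical in three dimensions [7,8], and Mellin-type integrals for three identical bosons in 2D appear in the recent work of Liang, Yu and Tan [9]. We then continue the solution to positive energy, using a contour rotation of the kind introduced by Hetherington and Schick [10]. Our laws reproduce the fermionic exponents of Ref. [5] at equal masses, and show that these exponents vary continuously with the mass ratio.

## Model

We consider three atoms in a plane and set $\hbar=k_B=1$. The only interaction is a zero-range $\uparrow\downarrow$ attraction with binding energy $\varepsilon_B$. The $\uparrow$ atoms are fermions ($\zeta=-1$) or bosons ($\zeta=+1$). The masses enter through
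$$
\mu=\frac{m_\uparrow m_\downarrow}{m_\uparrow+m_\downarrow},\qquad
\mu_3=\frac{m_\uparrow(m_\uparrow+m_\downarrow)}{2m_\uparrow+m_\downarrow},\qquad
c=\frac{\mu}{m_\downarrow},\qquad s^2=1-c^2=\frac{\mu}{\mu_3}.
$$
At total energy $E>0$, the atom-dimer momentum $k$ obeys $k^2/2\mu_3=E+\varepsilon_B$. Let $S_\ell$ be the elastic $S$-matrix element in partial wave $\ell$, so that $\mathcal P_\ell=1-|S_\ell|^2$ is the breakup probability. Detailed balance gives [3]
$$
K(E)=\frac{4\pi}{\mu\mu_3E}\sum_{\ell\ge0}(2-\delta_{\ell,0})\,\mathcal P_\ell .\tag{1}
$$
Below, $C$ and the constants implied by $O(\cdot)$ are independent of $E$. They may depend on the masses and, unless stated otherwise, on $\ell$.

## Three-body problem

Define $x=E/(E+\varepsilon_B)$, $L=\ln(1/x)$ and $z=p^2/k^2$. We write the off-shell amplitude of Ref. [3] as $\tilde f_\ell(k,p)=-4\pi(z-1-i0)\psi(z)$ and set $\chi=\delta(z-1)+\psi$. The STM equation becomes
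$$
d_x(z)\,\psi(z)=\zeta\int_0^\infty G_x(z,z')\,\chi(z')\,dz',\tag{2}
$$
$$
d_x(z)=\ln\frac{z-x-i0}{1-x},\qquad
G_x(z,z')=\int_0^{2\pi}\frac{\cos(\ell\phi)\,d\phi/2\pi}{z+z'-s^2x-i0+2c\sqrt{zz'}\cos\phi}.\tag{3}
$$
As usual, $\psi$ is square integrable away from $z=1$. If $\tau$ is its residue there, then $S_\ell=1+2\pi i\tau$. We abbreviate
$$
T_x=d_x-\zeta G_x,\qquad w_\ell=\tfrac12(\ell+1),\qquad g=g_\ell=-\zeta(-c)^\ell,\qquad h=2c^2-1 .
$$

With momenta in units of $k$, $G_x$ is the $\ell$th partial wave of the operator
$$
\chi\mapsto\frac1\pi\int\frac{\chi(\mathbf q)\,d^2q}{|\mathbf q+c\mathbf p|^2+s^2(p^2-x-i0)} .\tag{4}
$$
This form has two useful consequences.

First, $\operatorname{Im}G_x=\pi J$, where $J$ averages a function over the circle with centre $-c\mathbf p$ and radius $s\sqrt{x-p^2}$. Thus $J$ is a self-adjoint contraction on $L^2(0,x)$. The mean-value property of harmonic functions gives $Jz^{\ell/2}=(-c)^\ell z^{\ell/2}$. For $\ell=0$, direct averaging also gives $J(z-x/2)=h\,(z-x/2)$.

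Now multiply Eq. (2) by $\bar\chi$, integrate, and take the imaginary part. The pole at $z=1$ contributes $(\operatorname{Im}\tau-\pi|\tau|^2)/(1-x)$, while $\operatorname{Im}d_x=-\pi$ on $(0,x)$. Hence
$$
\mathcal P_\ell=4\pi^2(1-x)\int_0^x\bar\psi\,(1+\zeta J)\,\psi\,dz .\tag{5}
$$

Second, the difference $V=T_x-T_0$ acts simply on $z^{\ell/2}$. For $x<0$, write the inverse denominator $1/D$ in Eq. (4) as $\int_0^\infty e^{-\theta D}d\theta$. The Gaussian integral over $\mathbf q$ yields
$$
(G_x-G_0)z^{\ell/2}=(-c)^\ell z^{\ell/2}\int_0^\infty\frac{d\theta}{\theta}\,e^{-\theta s^2z}\big(e^{\theta s^2x}-1\big).
$$
The partial-wave integrand has a fixed sign, which justifies exchanging the integrals. Evaluating this and continuing to $x>0$ through the upper half plane, we find
$$
Vz^{\ell/2}=z^{\ell/2}\left[(1-g)\ln(1-x/z-i0)-\ln(1-x)\right].\tag{6}
$$

## Elastic atom-dimer scattering

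We first solve Eq. (2) at $E=0$. With $t=\ln z$ and $u=z^{1/2}\chi$, it reads $tu=\zeta\,\gamma*u$, where $\gamma$ is the even function
$$
\gamma(t)=(-c)^\ell e^{-w_\ell t}\omega_\ell(t),\qquad
\omega_\ell=\frac1R\left(\frac{2}{1+e^{-t}+R}\right)^{\ell},\qquad
R=\sqrt{(1+e^{-t})^2-4c^2e^{-t}} .\tag{7}
$$
This kernel is analytic for $|\operatorname{Im}t|<2\arccos c$, and $\omega_\ell$ is a power series in $e^{-t}$ with constant term 1. The transform $M(w)=\int\gamma(t)e^{wt}dt$ is therefore meromorphic, and decays exponentially as $|\operatorname{Im}w|\to\infty$ in any vertical strip.

Writing $u=\int_{-i\infty}^{i\infty}B(w)e^{wt}dw/2\pi i$ turns the equation into $B'=-\zeta MB$. Its solution is
$$
B(w)=B(0)\left(\frac{w_\ell+w}{w_\ell-w}\right)^{g}
\exp\left[2g\int_0^\infty(\omega_\ell-1)\,e^{-w_\ell t}\sinh(wt)\,\frac{dt}{t}\right].\tag{8}
$$
The function $tu$ has transform $-B'$, so it is analytic, bounded and square integrable along lines in the strip. The scattering condition $u=\delta(t)+(tu)/(t-i0)$ means that $B(i\infty)=1$ and $B(-i\infty)=S_\ell$. Since $\int M(i\nu)\,d\nu=2\pi\gamma(0)$, we obtain $B(0)=e^{i\delta_\ell}$ and $S_\ell=e^{2i\delta_\ell}$, with
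$$
\delta_\ell=\zeta\,\frac{\pi}{2s}\left(\frac{-c}{1+s}\right)^{\ell}.\tag{9}
$$
For equal-mass fermions, $\delta_0=-\pi/\sqrt3$ and $\sin^2\delta_0\approx0.942$. The scattering-length approximation, with the value computed in Ref. [3], gives $0.946$ at this energy, in line with the accuracy noted there.

We also need the zero-energy solution $\psi_0$ at small $z$, which is governed by the singularity of $B$ at $v\equiv w_\ell-w=0$. Transforming the series (A1) of the Appendix term by term gives
$$
M(w)=(-c)^\ell\sum_{j\ge0}c^{2j}\,\frac{\Gamma(w_\ell+j+w)\Gamma(w_\ell+j-w)}{j!\,(j+\ell)!}
=(-c)^\ell\left[\frac1v-H_\ell-\ln s^2+O(v)\right],
$$
where $H_\ell=\sum_{n=1}^\ell1/n$. Therefore $B=e^{i\delta_\ell}(\ell+1)^ge^{gI_\ell}v^{-g}[1+\beta_\ell v+O(v^2)]$, where, for $\ell\geq1$,
$$
\beta_\ell=g\,(H_\ell+\ln s^2),\qquad
I_\ell=\int_0^\infty\big[\omega_\ell(t)-1\big]\big(1-e^{-(\ell+1)t}\big)\frac{dt}{t}.\tag{10}
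$$
We shift the contour in the integral for $tu$ to the right, leaving a Hankel loop around the branch point. For $\ell\ge1$, Watson's lemma gives
$$
\psi_0=e^{i\delta_\ell}A_\ell\,z^{\ell/2}(\beta_\ell-\ln z)^{g-1}\left[1+O(\ln^{-2}z)\right],\qquad
A_\ell=\frac{(\ell+1)^ge^{gI_\ell}}{\Gamma(g)} .\tag{11}
$$

The $s$ wave is special because $g=\pm1$. For bosons, $B$ is regular at $w=1/2$, so $\psi_0=O(z^{1-\vartheta})$ for every $\vartheta>0$. For fermions, $B$ has a simple pole there, which contributes a constant $\chi_c$. Since $\omega_0=1+he^{-t}+\dots$, the next singularity is $(3/2-w)^{-h}$. The same argument then yields
$$
\psi_0=\chi_c+z\,|\ln z|^{h-1}\left[e^{i\delta_0}A_0+O(1/|\ln z|)\right],\tag{12}
$$
$$
A_0=-\frac{2\cdot3^he^{I_0}}{\Gamma(h)},\qquad
I_0=\int_0^\infty\big[\omega_0(t)-1-he^{-t}\big]\big(e^{t}-e^{-2t}\big)\frac{dt}{t}.
$$

## Three-body recombination

Our main result is the following. For every mass ratio, either statistics and each $\ell\ge1$, as $E\to0$,
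$$
\mathcal P_\ell=C_\ell\left(\frac{E}{\varepsilon_B}\right)^{\ell+1}\Lambda_\ell^{\,2g_\ell-2}\left[1+O(\Lambda_\ell^{-2})\right],\tag{13}
$$
$$
C_\ell=\frac{4\pi^2(1-g_\ell)(\ell+1)^{2g_\ell-1}e^{2g_\ell I_\ell}}{\Gamma(g_\ell)^2},\qquad
\Lambda_\ell=\ln\frac{\varepsilon_B}{E}+H_{\ell+1}+g_\ell\,(H_\ell+\ln s^2).
$$
In the fermionic $s$ wave,
$$
\mathcal P_0=\left(\frac{E}{\varepsilon_B}\right)^{3}L^{2h-2}\left[\frac{4\pi^2(1-h)\,3^{2h-1}e^{2I_0}}{\Gamma(h)^2}+O(1/L)\right].\tag{14}
$$
For both statistics, $\mathcal P_0+\sum_{\ell\ge2}\mathcal P_\ell=O(x^{3-\vartheta})$ for every $\vartheta>0$. The total rate is thus
$$
\boxed{\,K(E)=\frac{8\pi C_1}{\mu\mu_3\,\varepsilon_B^2}\;\frac{E}{\Lambda_1^{\,2-2\zeta c}}\left[1+O(\Lambda_1^{-2})\right],\qquad
\Lambda_1=\ln\frac{\varepsilon_B}{E}+\frac32+\zeta c\,(1+\ln s^2).\,}\tag{15}
$$

To prove these statements, we move Eq. (2) off the pole at $z=1$. Fix $0<\eta<2\arccos c$ and a small $a>0$. Let the contour $\mathcal C$ follow the real axis from $0$ to $a$, then the arc $|z|=a$ to $ae^{-i\eta}$, and then the ray to infinity. We call the segment and arc the *inner* part, and the ray the *outer* part.

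For $x\ll a$, the bound (A2) shows that the right side of Eq. (2) is analytic and $O(|z|^{-1/2})$ between the ray and the real axis. By Cauchy's theorem, Eq. (2) is equivalent to $T_x\psi=\zeta G_x(\cdot,1)$ on $\mathcal C$. We use the norms
$$
\|f\|_\lambda^2=\int_{\mathcal C}|f(z)|^2\left(1+\frac{\min(|z|,a)}{x}\right)^{-2\lambda}|dz| .
$$
The Appendix shows that $T_x$ is invertible for small $a$ and $x$, and that
$$
\|T_x^{-1}f\|_\lambda\le C\|f\|_\lambda,\qquad
\big\|T_x^{-1}f-1_{\rm in}f/d_x\big\|_\lambda\le \frac{C}{L^2}\|f\|_{\lambda'} .\tag{16}
$$
Here $0\le\lambda<w_\ell$, and $0\le\lambda'<\lambda$ in the second bound. The first bound is uniform over all $\ell$ with $w_\ell>\lambda$.

Subtracting the zero-energy equation gives
$$
T_x(\psi-\psi_0)=-F,\qquad F=V\psi_0-\zeta(G_x-G_0)(\cdot,1).
$$
By (A2), the last term in $F$ has norm $O(x^{1+\lambda})$ for $\lambda<w_\ell$. The same holds for the whole of $F$ restricted to $|z|\ge a$.

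For the remaining part, put $y=\ln(z/x)$ and let $Z$ be the constant in (A2). Integrating (A2), and using the boundedness of $G_x$ and $G_0$ on $L^2(0,Zx)$, we obtain:

$(*)$ If $|f|\le|z|^\alpha(1+|y|)^4$ on $\mathcal C$, with $0\le\alpha<\ell/2+1$, then $Vf=O\big(xz^{\alpha-1}(1+y)^4\big)$ on $(Zx,a)$, and $Vf$ has norm $O(x^{\alpha+1/2})$ in $L^2(0,Zx)$.

Now let $\ell\ge1$ and set $\mathcal A=e^{i\delta_\ell}A_\ell(L+\beta_\ell)^{g-1}$, which is nonzero since $0<|g|<1$. Everywhere on $\mathcal C$,
$$
\psi_0=\mathcal A\,z^{\ell/2}\left[1+(1-g)\frac yL+O\!\left(\frac{(1+|y|)^4}{L^2}\right)\right].\tag{17}
$$
For $|y|\le L/2$, this is Taylor's formula applied to Eq. (11). Elsewhere it follows from $|\psi_0|\le C|z|^{\ell/2}$ and $1/|\mathcal A|=O(L^2)$.

Choose $w_\ell-1<\lambda'<\lambda<w_\ell$ and let $\mathcal N=|\mathcal A|x^{w_\ell}$, so that $x^{1+\lambda'}$ is smaller than $\mathcal N$ by a power of $x$. We apply Eq. (6) to the leading term of Eq. (17), and $(*)$ to the rest. This gives
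$$
F=(1-g)\,\mathcal A\,z^{\ell/2}\ln(1-x/z-i0)\,1_{(0,a)}+F_1,
$$
with $\|F\|_{\lambda'}=O(\mathcal N)$ and $\|F_1\|_{\lambda'}=O(\mathcal N/L)$.

By Eq. (16), $\psi=\psi_0-F/d_x$ on $(0,x)$, up to an error of norm $O(\mathcal N/L^2)$. On this interval, $1/d_x=-1/L+O\big((1+|\ln(1-z/x)|)/L^2\big)$. Combining these with Eq. (17), we find in $L^2(0,x)$
$$
\psi=\mathcal A\,z^{\ell/2}\left[1+\frac{1-g}{L}\ln\left(\frac zx-1-i0\right)\right]+O(\mathcal N/L^2).
$$
We insert this in Eq. (5). The function $z^{\ell/2}$ is an eigenfunction of $1+\zeta J$ with eigenvalue $1-g$, and $\int_0^1r^\ell\ln(1-r)\,dr=-H_{\ell+1}/(\ell+1)$. Therefore
$$
\mathcal P_\ell=4\pi^2(1-g)\,|\mathcal A|^2\frac{x^{\ell+1}}{\ell+1}\left[1-\frac{2(1-g)H_{\ell+1}}{L}+O(L^{-2})\right],
$$
which is Eq. (13).

It remains to bound the other partial waves. For $\ell\ge2$ and $\lambda<3/2$, (A2) gives $\|G_x(\cdot,1)\|_\lambda\le C\varrho^\ell x^\lambda$, with $\varrho<1$ and $C$ independent of $\ell$. Equations (5) and (16) then give $\sum_{\ell\ge2}\mathcal P_\ell=O(x^{2\lambda})$.

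For $\ell=0$, we have $|\psi_0-\chi_c|\le C|z|^{1-\vartheta}$, with $\chi_c=0$ for bosons. For fermions, Eq. (6) gives $V1=O(x)$. Taking $\vartheta$ small in $(*)$, we obtain from Eq. (16)
$$
\|\psi-\psi_0\|_\lambda=O(x^{1+\lambda}),\qquad 0\le\lambda<1/2 .\tag{18}
$$
For fermions, $1+\zeta J$ annihilates constants, so $\mathcal P_0=O(x^{2+2\lambda})$ for both statistics. This completes the proof of Eq. (15). The sharper law (14) is proved in the Appendix.

We turn to the consequences. For fermions of equal mass $m$, Eq. (15) becomes
$$
K(E)\simeq\frac{9\pi^2e^{-I_1}\,E}{m^2\varepsilon_B^2\left[\ln(\varepsilon_B/E)+1+\tfrac12\ln\tfrac43\right]^3}.\tag{19}
$$
Expanding $\omega_1$ in Jacobi polynomials gives $I_1=\sum_{n\ge1}P_n^{(0,1)}(-\tfrac12)\ln(1+2/n)\approx-0.96$. The numerical prefactor is thus about $2.3\times10^2$.

At equal masses, the logarithmic exponents are $3$ for the fermionic $p$ and $s$ waves and $1$ for the bosonic $p$ wave, in agreement with Table I of Ref. [5]. That table also allows a bosonic $s$-wave rate proportional to $\ln^{-4}E$. Our bound on $\mathcal P_0$ shows that its amplitude vanishes for zero-range interactions. As a check on the constants, the first Born approximation for $c\to0$ gives $\mathcal P_1\simeq2\pi^2c^2x^2/(L+3/2)^2$, in agreement with Eq. (13).

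The coefficients $C_\ell$ are smooth and strictly positive at all mass ratios. There is thus no analogue of the zero of the three-dimensional rate at $m_\uparrow/m_\downarrow\approx8.62$ [1], even though a sequence of trimers appears in 2D [11]. Only the subleading $s$-wave coefficient vanishes, at $h=0$, that is, at $m_\uparrow/m_\downarrow=1+\sqrt2$.

For heavy fermions, $R\simeq\sqrt{t^2+4s^2}$ at small $t$, so $I_\ell=(\ell+1)\ln(1/s)+O(1)$. It follows that $C_1$ is of order $s^8$, while $C_2$ is of order $s^{-4}$. Hence $C_2/C_1$ grows as $(m_\uparrow/m_\downarrow)^6$, and the $p$ wave takes over only at very low energy. This offers an explanation of the $d$-wave dominance found for K-K-Li in Ref. [3].

For comparison with experiment, the event rate constant at temperature $T$ is $\alpha=(2T^2)^{-1}\int_0^\infty Ee^{-E/T}K(E)\,dE$ [3]. Neglecting the exponentially small weight of energies $E\gtrsim\varepsilon_B$, Eq. (15) gives
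$$
\alpha(T)\simeq\frac{8\pi C_1\,T}{\mu\mu_3\,\varepsilon_B^2}\left[\ln\frac{\varepsilon_B}{T}+\gamma_E+\zeta c\,(1+\ln s^2)\right]^{2\zeta c-2},\tag{20}
$$
where $\gamma_E$ is Euler's constant.

Finally, the same kernel estimates settle the opposite limit $E\gg\varepsilon_B$. For both statistics and some $\kappa>0$,
$$
K(E)=\frac{16\pi^3}{\mu^2E\left[\ln^2(s^2E/\varepsilon_B)+\pi^2\right]}\left[1+O\big((\varepsilon_B/E)^\kappa\big)\right].\tag{21}
$$
The leading term is the familiar impulse approximation [12]. The Appendix proves that its corrections are suppressed by a power of the energy, although the interaction itself weakens only logarithmically.

## Conclusion

Equations (15) and (21) fix both ends of the recombination curve of a 2D mixture in terms of the masses and $\varepsilon_B$ alone. At low temperature, the logarithmic exponent $2+2c$ increases from 2 to 4 as the identical fermions become heavier, which could be tested by comparing losses in different mixtures.

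These laws are asymptotic at fixed mass ratio and assume strictly planar, zero-range interactions. The region $E\sim\varepsilon_B$ still requires a numerical solution. It would be interesting to determine how a finite confinement length modifies the coefficients $C_\ell$.

## Appendix

*Bounds on the kernel.* Let $z,z'$ lie in the sector $-\eta\le\arg z\le0$, and put $\xi=2|zz'|^{1/2}/(|z|+|z'|)\le1$. Expanding Eq. (3) in $\cos\phi$ gives
$$
G_x=(-1)^\ell\sum_{j\ge0}\binom{\ell+2j}{j}\frac{(c\sqrt{zz'})^{\ell+2j}}{(z+z'-s^2x)^{\ell+2j+1}} .\tag{A1}
$$
We have $|z+z'|\ge(|z|+|z'|)\cos(\eta/2)$ and $\cos(\eta/2)>c$. Hence there are $\varrho<1$, $Z\ge3$ and $C$, all independent of $\ell$, such that for $|z|+|z'|\ge Zx$,
$$
|G_x|\le\frac{C(\varrho\xi)^\ell}{|z|+|z'|},\qquad |G_x-G_0|\le\frac{Cx\,\xi^\ell}{(|z|+|z'|)^2}.\tag{A2}
$$

For real $z,z'\in(0,Zx)$, the angular integral equals $r^\ell[(z'-z_+)(z'-z_-)]^{-1/2}$, with $|r|\le1$ and $z_\pm=(c\sqrt z\pm s\sqrt{x-z})^2$. Rescale to $x=1$ and let $\varphi(z)=|z(1-z)|^{-1/4}$. For any interval $I\subset(0,Z)$, Hölder's inequality with exponents $3/2$ and $3$ gives
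$$
\int_I|G(z,z')|\,\varphi(z')\,dz'\le C|z_+-z_-|^{-1/3}\|\varphi\|_{L^3(I)}\le C|I|^{1/12}\varphi(z).
$$
By the Schur test, the kernel $|G_x|$ is bounded on $L^2(0,Zx)$, uniformly in $\ell$ and $x$. Together with (A2), the test also gives, for $x$ near 1 and $I\subset(0,2)$,
$$
\|G_x1_I\|,\ \|1_IG_x\|\le C|I|^{1/24}\quad\text{on }L^2(0,\infty).\tag{A3}
$$

On $\mathcal C$, the weight in $\|\cdot\|_\lambda$ multiplies the kernel by at most $\max(1,|z'/z|)^\lambda$, and it is comparable to 1 on $(0,Zx)$. Applying the Schur test with $|z|^{-1/2}$ to (A2) shows that $\|G_x\|_\lambda\le C$ for $0\le\lambda<w_\ell$. This bound is uniform in $a$, $x$ and such $\ell$.

*Proof of Eq. (16).* Split $T_x$ into inner and outer blocks. The off-diagonal blocks have norm at most $C$. On the inner part, $|d_x|\ge\ln(1/4a)$, so the inverse of the inner block is arbitrarily small for small $a$.

On the ray, the weight is constant and $d_x=\ln|z|-i\eta+O(x/a)$. By homogeneity, $G_0\,dz'$ is real and symmetric there, and by (A2), $G_x-G_0$ has norm $O(x/a)$. The outer block is therefore a self-adjoint operator plus $-i\eta+O(x/a)$, and its inverse has norm at most $2/\eta$ for small $x$. For small $a$, the Schur complement is invertible by a Neumann series. This proves the first bound.

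On the inner part, $|1/d_x|\le[2+\ln(1+|z|/x)]/L$. For $\lambda''>\lambda'$, both $\|1_{\rm in}f/d_x\|_{\lambda''}$ and $\|1_{\rm out}f\|_{\lambda''}$ are thus at most $C\|f\|_{\lambda'}/L$. Now use the identity
$$
T_x^{-1}f-1_{\rm in}f/d_x=T_x^{-1}\left[1_{\rm out}f+\zeta G_x(1_{\rm in}f/d_x)\right].
$$
It shows first that $T_x^{-1}$ gains a factor $1/L$ whenever the norm index is increased. Applying this gain to the bracket, with $\lambda'<\lambda''<\lambda$, proves the second bound.

*The fermionic $s$ wave.* Let $\langle f\rangle=x^{-1}\int_0^xf\,dz$, $Qf=f-\langle f\rangle$ and $\tilde G(z,z')=G_x(z,z')-\langle G_x(\cdot,z')\rangle$. Direct integration gives $\int_0^XG_x\,dz'=\ln X-\ln[s^2(z-x-i0)]+o(1)$ as $X\to\infty$. Hence $QT_x$ annihilates constants.

Put $\Delta=\psi-\psi_0-\Delta_c$, with the constant $\Delta_c$ chosen so that $\langle d_x\Delta\rangle=0$. Equation (18) with $\lambda=0$ gives $\Delta_c=O(x^{1/2})$, and
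$$
d_x\Delta+\tilde G\Delta=-QF .\tag{A4}
$$

We now use the norms $[f]_\lambda=\|(1+|z|/x)^{-\lambda}f\|_{L^2(\mathcal C)}$. For $|z'|\ge Z(|z|+x)$, the subtraction cancels the leading terms of (A1), leaving
$$
\tilde G=O\!\left(\frac{|z|+x}{|z'|^2}\right),\qquad
Q(G_x-G_0)=O\!\left(\frac{x(|z|+x)}{|z'|^3}\right).\tag{A5}
$$
For smaller $|z'|$, the part $G_x$ is bounded as before. The subtracted part is $O(1/|z'|)$ for $|z'|>Zx$, and has norm $O(x^{-1/2})$ in $L^2(0,Zx)$. The Schur test then shows that $\tilde G$ is bounded for $1/2<\lambda<3/2$, uniformly in $a$ and $x$.

As in Eq. (17), Eq. (12) implies
$$
\psi_0=\chi_c+zL^{h-1}\left[e^{i\delta_0}A_0+O\big((1+|y|)^4/L\big)\right].
$$
Since $QV1=0$, (A2) and (A5) give $QF=O\big(xL^{h-1}(1+y)^5\big)$ on $(Zx,a)$. They also show that $QF$ has norm $O(x^{3/2}L^{h-1})$ in $L^2(0,Zx)$ and is $O(x)$ on the arc. Thus $[1_{\rm in}QF]_1=O(x^{3/2}L^{h-1})$.

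Divide (A4) by $d_x$ on the inner part and take $a$ small enough to absorb the inner contribution to $\tilde G\Delta$. We obtain
$$
[1_{\rm in}\Delta]_{5/4}\le Cx^{3/2}L^{h-2}+C\,[1_{\rm out}\Delta]_{5/4}.
$$
The last term is $O(x^{7/4})$, by Eq. (18) and the bound on $\Delta_c$. In $L^2(0,x)$, therefore,
$$
\psi=\text{const}+e^{i\delta_0}A_0L^{h-1}(z-x/2)+O(x^{3/2}L^{h-2}).
$$
Equation (5) gives $\mathcal P_0=4\pi^2x^3L^{2h-2}\big[(1-h)A_0^2/12+O(1/L)\big]$, which is Eq. (14).

*High energies.* Let $\bar x=1-x\to0$, and indent the real axis below $z=1$ by a semicircle of radius $\bar x/2$. For $z$ in the enclosed half disc and real $z'=q^2$, the denominator in Eq. (3) has real part at least $|\mathbf q+c\,\mathrm{Re}\sqrt z\,\hat{\mathbf p}|^2+s^2\bar x/4$. If both arguments lie in the half disc, it is at least $(1-c)^2-O(\bar x)$.

The indentation is therefore allowed. Performing the angular average of these bounds shows that $\int|G_x|^2dz'=O(\bar x^{-1/2})$ on the semicircle. The blocks of $G_x$ involving the semicircle thus have Hilbert–Schmidt norm $O(\bar x^{1/4})$.

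On this contour, $|d_x|\ge\ln(3/2)$ everywhere, and $|d_x|\ge\frac12\ln(1/\bar x)-1$ for $|z-1|>\bar x^{1/2}$. By (A3), $\|d_x^{-1}G_x\|\to0$ uniformly in $\ell$. Hence $\psi=\zeta(1-\zeta d_x^{-1}G_x)^{-1}d_x^{-1}\Phi_\ell$, where $\Phi_\ell=G_x(\cdot,1)$. Parseval's identity gives
$$
\sum_\ell(2-\delta_{\ell,0})\|\Phi_\ell\|^2_{L^2(0,\infty)}=\frac1\pi\int\frac{d^2p}{\big(|\mathbf p+c\hat{\mathbf k}|^2+s^2\bar x\big)^2}=\frac1{s^2\bar x}.
$$
The part of the contour outside $I=\{|z-c^2|<\bar x^{1/4}\}$ contributes only $O(\bar x^{-1/2})$ to this sum. On $I$, we have $d_x=d_*+O(\bar x^{1/4})$, with $d_*=\ln(s^2/\bar x)-i\pi$. By (A3), both $G_x1_I$ and $J1_I$ are smaller than a positive power of $\bar x$.

Up to a relative error $O(\bar x^\kappa)$ in the sum over $\ell$, we may therefore replace $\psi$ by $\zeta1_I\Phi_\ell/d_*$ and drop $J$ in Eq. (5). This yields $\sum_\ell(2-\delta_{\ell,0})\mathcal P_\ell=4\pi^2(s|d_*|)^{-2}[1+O(\bar x^\kappa)]$, and Eq. (1) gives Eq. (21).
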